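\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\DD}{\mathbb{D}}

\begin{document}

\begin{center}
{\large \bf General Rotating Dyonic Black Holes as}\\[2ex]
{\large \bf Maximum Entropy States of Branes and Antibranes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4ex}

\centerline{ABSTRACT}
\begin{quote}
The general non extremal black hole of four dimensional STU supergravity
has rotation, four electric charges and four magnetic charges, and is the
seed for the black holes of $\mathcal N=8$ supergravity. We describe it as
one BPS stack of branes and one of antibranes. Their masses and charges
add, and the tensions have their usual values. The entropy of the pair is
a duality invariant which does not depend on the moduli. Without rotation,
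it is a geometric mean of the extremal entropies of mixtures of the two
stacks. We prove that its global maximum at fixed mass, charges and
angular momentum is exactly the supergravity entropy. We find all the
maxima, and show that the model has states precisely when the black hole
exists. The factor of four by which tensions had to be reduced in earlier
models appears as the normalisation of the mean.
\end{quote}

\newpage

\section{Introduction}

The entropy of a black hole far from extremality can often be written in
terms of non interacting branes and antibranes. Horowitz, Maldacena and
Strominger found such a formula for three charge black holes in five
dimensions \cite{hms}. Horowitz, Lowe and Maldacena (HLM) found its four
charge analogue in four dimensions \cite{hlm}. In both cases the entropy
is proportional to $\prod_I(\sqrt{n_I}+\sqrt{\bar n_I})$, and the numbers
$n_I$ and $\bar n_I$ of branes and antibranes follow from maximising it at
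fixed mass and charges.

Danielsson, G\"uijosa and Kruczenski constructed a model with gases living
on the branes and antibranes \cite{dgk}. It was extended to rotating black
holes in \cite{ght,sp}, and to several charges in \cite{kr}. Bhowmick and
Kalyana Rama combined the two extensions \cite{bk}. They obtained
$S=XS_{sg}$, where $S_{sg}$ is the supergravity entropy, and found that
$X=1$ if a single gas is averaged over the possible stacks and all
tensions are divided by four.

Three things are missing from that result. The factor of four is not
explained. The equilibrium is shown to be stationary, and is assumed to be
a maximum. Finally, only special black holes are covered. The rotating
supergravity formulas of \cite{bk} omit terms which are present for four
charges in four dimensions \cite{cy}, and thus do not include the
Kerr--Newman solution. Moreover, a generic charge in four dimensions has
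five invariants at given moduli, of which the four charge solutions have
only four.

The general four dimensional solution was constructed by Chow and
Comp\`ere \cite{cc}. Its entropy contains a complicated function $F$ of
the mass, charges and moduli. S\'arosi \cite{sarosi}, and Comp\`ere and
Lekeu \cite{cl}, wrote $F$ in duality invariant form using the scalar
charges, which still have to be solved for. Duality invariant brane
antibrane formulas had been suggested, on the basis of special solutions,
by HLM and by Kallosh and Rajaraman \cite{kara}. A constituent model with
all five invariants exists for extremal non BPS black holes \cite{gls}.
For non extremal D0--D6 black holes, a description in terms of D0 and D6
branes and antibranes needs a binding energy \cite{dm}. We know of no
earlier brane antibrane model that reproduces the general entropy.

In this paper we give such a model. It has two BPS charge vectors $q$ and
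$\bar q$, whose masses add and whose difference is the charge of the black
hole. If $I$ is the quartic invariant, the entropy without rotation is
given by
\begin{equation}\label{intro}
\ln S_0=\frac1\pi\int_{-\infty}^{\infty}\frac{du}{1+u^2}\;
\ln\Big(\pi\sqrt{I(q+u^2\bar q)}\Big)\;.
\end{equation}
We include rotation, and prove that the global maximum of the entropy is
$S_{sg}$ for all values of the eight charges, the angular momentum and the
moduli. Thus $X=1$, with energy conserved and with the usual tensions. The
model is thermodynamic, like its predecessors: we do not derive
(\ref{intro}) by counting string states.

Section {\bf 2} puts the supergravity results in a convenient form. We
define the model in section {\bf 3.1} and solve it in sections {\bf 3.2}
-- {\bf 3.4}. Section {\bf 4} deals with the factor of four, and section
{\bf 5} contains a summary and some open questions. Some algebra is given
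in an appendix.

\section{Supergravity description of \\ rotating dyonic black holes}

We set Newton's constant to one and treat the charges as continuous. A
star denotes complex conjugation, and a bar always refers to antibranes.
The indices take the values $i=0,1,2,3$ and $a=1,2,3$, and $(a,b,c)$ is a
cyclic permutation of $(1,2,3)$. The open unit disc is $\DD$.

\subsection{Charges and BPS states}

We first recall some standard facts about the STU model \cite{stu}. The
duality group $G=SU(1,1)^3$ acts transitively on the moduli space $\DD^3$,
so there is no loss in placing the asymptotic moduli at the origin. The
electric and magnetic charges $\mathsf Q_I$ and $\mathsf P^I$,
$I=1,\dots,4$, normalised as in \cite{cc}, form a vector
$\xi\in\mathbb C^4$ with components
\begin{equation}\label{xi}
\xi_i=\frac14\sum_I H_{iI}\,(\mathsf Q_I+\ii\mathsf P^I)\;,\qquad
H=\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}.
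\end{equation}
The action of $G$ is conveniently written using the polynomial
\[
P_\xi(z)=\xi_0^*+\sum_a\xi_az_a+\sum_a\xi_a^*z_bz_c+\xi_0z_1z_2z_3\;.
\]
An element of the $a^{th}$ factor of $G$ replaces $z_a$ by
$(\alpha z_a+\beta)/(\beta^*z_a+\alpha^*)$ and multiplies $P_\xi$ by
$\beta^*z_a+\alpha^*$. The quartic invariant is the hyperdeterminant of
$P_\xi$,
\begin{equation}\label{I}
I(\xi)=2\sum_i|\xi_i|^4-\Big(\sum_i|\xi_i|^2\Big)^2
+8\,\re(\xi_0\xi_1\xi_2\xi_3)\;.
\end{equation}
It equals $4\Delta$ in the notation of \cite{cc}, and reduces to
$\prod_I\mathsf Q_I$ when $\mathsf P^I=0$.

A BPS black hole has mass $|\xi_0|$ and entropy $\pi\sqrt{I(\xi)}$. The
charges of these black holes form an open cone $\cB$, which consists of
the images under $G$ of the vectors $(\xi_0,0,0,0)$ with $\xi_0\ne0$. Each
$\xi\in\cB$ can therefore be written as
\begin{equation}\label{bps}
P_\xi=\lambda\prod_a(1+s_az_a)+\lambda^*\prod_a(z_a+s_a^*)\;,
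\qquad \lambda\neq0\;,\quad s\in\DD^3\;.
\end{equation}
Here $z=-s^*$ is the attractor point, and $\lambda$ and $s$ are real
analytic functions of $\xi$. Let
\[
\sigma=s_1s_2s_3\;,\qquad \Pi=\prod_a(1-|s_a|^2)\;,\qquad
\varpi(s)=\frac{\Pi}{1-|\sigma|^2}\;.
\]
Then $1-|\sigma|^2\geq\Pi^{1/3}$, and
\begin{equation}\label{lam}
I=|\lambda|^4\Pi^2\;,\qquad \xi_0^*=\lambda+\lambda^*\sigma^*\;,\qquad
\lambda=\frac{\xi_0^*-\xi_0\sigma^*}{1-|\sigma|^2}\;.
\end{equation}
In particular, $\xi$ is determined by $\xi_0$ and $s$. We need three
properties of $\cB$.

\medskip\noindent
{\bf (B1)} {\em On $\cB$ one has $\xi_0\ne0$ and $|\xi_a|\le|\xi_0|$. On
the boundary of $\cB$ one has $I=0$.}

The first product in (\ref{bps}) is larger in modulus than the second on
$\DD^3$, so $P_\xi$ has no zero there. Setting two of the $z_a$ to zero
gives the first statement. Next, (\ref{lam}) gives
$\sqrt I\le4|\xi_0|^2\Pi^{1/3}$. If a sequence in $\cB$ has a limit with
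$I>0$, then $\Pi$ and $|\lambda|$ stay away from zero and infinity, and
the limit is in $\cB$.

\medskip\noindent
{\bf (B2)} {\em Let $D_\rho\xi=(\xi_0,\rho\xi_1,\rho\xi_2,\rho\xi_3)$. On
$\cB$,}
\begin{equation}\label{slope}
-\frac{d}{d\rho}\ln I(D_\rho\xi)\Big|_{\rho=1}=\frac4\varpi-4\;\ge\;0\;,
\qquad \varpi^3\le\frac{16\,I}{|\xi_0|^4}\;.
\end{equation}

The derivative of $\ln I$ in a direction $\epsilon$ is
$4\,\re[P_\epsilon(-s^*)/P_\xi(-s^*)]$. This follows from (\ref{I}) when
$s=0$, and from covariance in general. For $\epsilon=(\xi_0,0,0,0)$ the
ratio is $\lambda(1-|\sigma|^2)/\lambda\Pi=1/\varpi$, and for
$\epsilon=\xi$ it is one. Subtracting gives the equality. The inequalities
follow from $\varpi^3\le\Pi^2\le1$ and $|\xi_0|\le2|\lambda|$.

\medskip\noindent
{\bf (B3)} {\em $D_\rho$ maps $\cB$ into itself for $0\le\rho\le1$.}

By (B2), $I(D_\rho\xi)$ does not decrease when $\rho$ is lowered from one,
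as long as $D_\rho\xi\in\cB$. By (B1) the boundary is then never reached.

\subsection{Non extremal black holes}

The black holes of \cite{cc} can be labelled by their mass $M>0$, their
angular momentum $J$, and four complex numbers $t_i\in\DD$. These
variables reflect the $SU(1,1)^4$ symmetry of the reduction along time
\cite{bmg}. Their relation to the parameters of \cite{cc} is derived in
the appendix. Let $r_i=|t_i|^2$, $T=t_0t_1t_2t_3$, and
\[
A=M\,\frac{1-T^*}{1-|T|^2}\;,\qquad C=A^*T^*\;,\qquad U_i=At_i\;,\qquad
V_i=A^*\prod_{j\neq i}t_j^*\;.
\]
The mass, the charge vector $Q$, and the non extremality parameter
$\mu>0$ are then given by
\begin{equation}\label{MQ}
M=A+C\;,\qquad Q_i=U_i+V_i\;,\qquad \mu^2=|A|^2\prod_i(1-r_i)\;.
\end{equation}
Define also the positive quantities
\begin{equation}\label{LR}
\kappa=A-C^*=M\,\frac{|1-T|^2}{1-|T|^2}\;,\qquad
L=\frac{\mu^2}{2}\sum_i\frac{1+r_i}{1-r_i}\;,\qquad R=2\mu\kappa\;.
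\end{equation}
There is a horizon when $2|J|\le R$, and its entropy is
\begin{equation}\label{Ssg}
S_{sg}=\pi\Big(L+\sqrt{R^2-4J^2}\Big)\;.
\end{equation}
By a black hole we always mean a member of this family. The following
identities are also checked in the appendix:
\begin{align}
L^2-R^2&=I(Q)\;,\label{prod}\\
dL&=4\kappa\,dM-2\sum_i\re\big[(U_i-V_i)^*\,dQ_i\big]\;,\label{dL}\\
dR&=\mu\sum_i\frac{(1+r_i)\,dM-2\,\re(t_i^*\,dQ_i)}{1-r_i}\;.\label{dR}
\end{align}
They are the area product formula and the first laws of the two horizons
\cite{cc}, at $J=0$. We again need three properties.

\medskip\noindent
{\bf (C1)} {\em The map $(M,t)\mapsto(M,Q)$ has an invertible Jacobian.}

Let $e_0,e_1$ be the standard basis of $\mathbb C^2$, and consider the
tensor
\[
Y=\mathcal K\,\big(A\,e_0^{\otimes4}+A^*e_1^{\otimes4}\big)\;,\qquad
\mathcal K=\bigotimes_i\begin{pmatrix}1&t_i^*\\t_i&1\end{pmatrix}.
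\]
Call the number of factors $e_1$ the level of a component. The components
of $Y$ at levels $0$ and $1$ are $M$ and $Q_i$, and those at levels $4$
and $3$ are their conjugates. If $\delta M=\delta Q=0$, then $\delta Y$
lies entirely at level $2$. But a first order variation changes only one
factor at a time, so $\mathcal K^{-1}\delta Y$ has no component at level
$2$. Hence $\delta Y^\dagger\mathcal K^{-1}\delta Y=0$. Since $\mathcal K$
is positive definite, $\delta Y=0$. The level $1$ components of
$\mathcal K^{-1}\delta Y$ are $A\,\delta t_i/(1-r_i)$, so $\delta t=0$.

\medskip\noindent
{\bf (C2)} {\em One has $LR\le256\,M^4\prod_i(1-r_i)^{1/4}$.}

Put $\varepsilon=1-|T|^2$, so that $\varepsilon\geq1-r_i$ for every $i$.
Then $|A|\le2M/\varepsilon$ and $\kappa\le4M/\varepsilon$. It follows that
$L\le4|A|^2\varepsilon^3\le16M^2\varepsilon$, that
$R\le8M\mu/\varepsilon$, and that $\mu\le2M\prod_i(1-r_i)^{1/4}$.

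\medskip\noindent
{\bf (C3)} {\em The parameters $t_i$ are uniquely determined by $M$ and
$Q$.}

Increase $M$ at fixed $Q$, letting $t$ follow by (C1). By (\ref{dL}) and
(\ref{dR}), $LR$ increases. So, by (C2), $t$ cannot approach the boundary
of $\DD^4$ at finite $M$, and the continuation exists for all larger $M$.
Now (\ref{MQ}) gives
\begin{equation}\label{useful}
M-t_i^*Q_i=A\,(1-r_i)\;.
\end{equation}
If $r$ is the largest of the $r_i$, then
$|A|\le M/(1-|T|)\le M/(1-r^2)$. Therefore
$1-\max_i|Q_i|/M\le1/(1+r)$, and $t\to0$ as $M\to\infty$. Near $t=0$ the
map $t\mapsto Q/M$ is one to one. Two solutions with the same $M$ and $Q$
thus have continuations which agree at large $M$. By (C1) they agree
throughout.

\section{Brane antibrane description of \\ rotating dyonic black holes}

\subsection{The model}

We take a stack of branes of charge $q$ and a stack of antibranes of
charge $-\bar q$. We require that $q$, $\bar q$ and all their mixtures be
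BPS, that is, that the line segment from $q$ to $\bar q$ lie in $\cB$. We
call such a pair {\em admissible}, and denote the open set of admissible
pairs by $\cA$. There is no binding energy, so
\begin{equation}\label{add}
M=|q_0|+|\bar q_0|\;,\qquad Q=q-\bar q\;.
\end{equation}
No gas is needed. Its equilibrium energy also vanishes in \cite{bk} for
four charges in four dimensions. By (B1) the segment from $q_0$ to
$\bar q_0$ avoids the origin, which is equivalent to $M>|Q_0|$.

For an admissible pair, $I(q-y^2\bar q)$ is an even polynomial in $y$ of
degree eight, and is positive on the imaginary axis. It therefore has a
unique factorisation
\begin{equation}\label{fact}
I(q-y^2\bar q)=f(y)\,f(-y)\;,\qquad f(y)=\sum_{n=0}^4f_n\,y^n\;,
\end{equation}
where $f$ is real, $f_0>0$, and all roots of $f$ have negative real part.
All the $f_n$ are then positive. They are duality invariant, and do not
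depend on the moduli. We define the non rotating entropy to be
$S_0=\pi f(1)$.

Equation (\ref{fact}) is the classical spectral factorisation of a
positive polynomial. Poisson's formula for $\ln|f|$ in the right half
plane shows that $S_0$ is given by (\ref{intro}). Let $u=\tan\theta$, and
let $\langle\cdots\rangle$ be the uniform average over $\theta$. Since
$\langle\ln\cos^2\theta\rangle=-\ln4$, we also have
\begin{equation}\label{mean}
\ln S_0=\Big\langle\ln\Big(\pi\sqrt{I(\xi_\theta)}\Big)\Big\rangle\;,
\qquad \xi_\theta=4\,(q\cos^2\theta+\bar q\sin^2\theta)\;.
\end{equation}
Thus $S_0$ is a geometric mean of BPS entropies. It is real analytic on
$\cA$.

To see the meaning of the $f_n$, let $q$ and $\bar q$ have only electric
charges $n_I>0$ and $\bar n_I>0$. Then
$f(y)=\prod_I(\sqrt{n_I}+y\sqrt{\bar n_I})$, and $S_0$ is the four charge
entropy of HLM.\footnote{The invariant extension suggested in equation
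(16) of \cite{hlm} is a different function. With the symmetric quartic
tensor, it reads $\pi\sum_n\sqrt{\binom4n c_n}$, where
$I(q+x\bar q)=\sum_nc_nx^n$. In the present example it exceeds $S_0$, by
the Cauchy--Schwarz inequality, unless all the ratios $\bar n_I/n_I$ are
equal.} The term $\pi f_n$ is the total entropy of the extremal stacks
made of $n$ types of antibranes and $4-n$ types of branes. The stacks with
even $n$ have $I>0$. They are supersymmetric in $\mathcal N=8$
supergravity and do not rotate. Those with odd $n$ have $I<0$. They can
carry an angular momentum $j$ at no cost in energy, and their entropy is
then $\pi\sqrt{|I|-4j^2}$ \cite{cc}.

For a general pair, we accordingly give the two odd terms independent
angular momenta $j_1$ and $j_3$, with $2|j_n|\le f_n$, and set
\begin{equation}\label{S}
J=j_1+j_3\;,\qquad
S=\pi\Big(f_0+f_2+f_4+\sqrt{f_1^2-4j_1^2}+\sqrt{f_3^2-4j_3^2}\Big)\;.
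\end{equation}
This completes the model. The variables $q$, $\bar q$, $j_1$ and $j_3$ are
free, apart from the conservation of $M$, $Q$ and $J$. In the rest of this
section we prove the following.

\medskip\noindent
{\bf Result.} {\em The model has a configuration with given $M$, $Q$ and
$J$ if and only if there is a black hole with these values. In that case}
\begin{equation}\label{result}
\max S=S_{sg}(M,Q,J)\;.
\end{equation}
{\em The maximum is attained exactly on the one parameter family of pairs
(\ref{split}) below, with $j_1/f_1=j_3/f_3$.}

\subsection{Splitting a black hole into two stacks}

Consider a black hole $(M,t)$, and let $\tau=t_1t_2t_3$. The equations
$M=A+U_0^*\tau^*$ and $Q_0=U_0+A^*\tau^*$ give
\[
A=\frac{M-\tau^*Q_0^*}{1-|\tau|^2}\;,\qquad
U_0=\frac{Q_0-\tau^*M}{1-|\tau|^2}\;,\qquad
|A|^2-|U_0|^2=\frac{M^2-|Q_0|^2}{1-|\tau|^2}\;.
\]
We may thus trade $t_0=U_0/A$ for $Q_0$, whose range is $|Q_0|<M$. Now fix
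$t_1,t_2,t_3$. Then $U_a=At_a$, $V_a=U_0^*t_b^*t_c^*$ and
\[
\kappa=\frac{(1+|\tau|^2)M-2\,\re(\tau Q_0)}{1-|\tau|^2}
\]
are all real linear functions of $(M,Q_0)$. So is the charge vector, which
we write as $Q=\mathcal Q(M,Q_0)$. With $\varpi=\varpi(t_1,t_2,t_3)$, and
using $M\kappa=|A|^2-|\tau|^2|U_0|^2$, we find
\begin{equation}\label{Lnew}
\mu^2=\varpi\,(M^2-|Q_0|^2)\;,\qquad L=\varpi M\kappa+\ell\mu^2\;,
\end{equation}
where
\[
2\ell=\sum_a\frac{1+r_a}{1-r_a}-\frac{1+|\tau|^2}{1-|\tau|^2}>0\;.
\]

Extend the linear map $\mathcal Q$ to $Q_0=M\omega$ with $|\omega|=1$.
There $U_0=\omega A$, and $\mathcal Q(M,M\omega)$ is of the BPS form
(\ref{bps}) with $\lambda=\omega^*A$ and $s_a=\omega t_a$.

Now draw any chord of the unit circle through the point $Q_0/M$, and call
its ends $\omega_1$ and $\omega_2$. There are unique $m_1,m_2>0$ such that
$M=m_1+m_2$ and $Q_0=m_1\omega_1+m_2\omega_2$. Define
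\begin{equation}\label{split}
q=\mathcal Q(m_1,m_1\omega_1)\;,\qquad
\bar q=-\,\mathcal Q(m_2,m_2\omega_2)\;.
\end{equation}
Both vectors are in $\cB$, and by linearity they satisfy (\ref{add}).

To find the entropy of this pair, replace $m_2$ by $y^2m_2$ with $y>0$,
keeping $t_a$, $m_1$, $\omega_1$ and $\omega_2$ fixed. This gives a family
of black holes with charges $q-y^2\bar q$. Since
$M^2-|Q_0|^2=m_1m_2|\omega_1-\omega_2|^2$, they have
\[
M(y)=m_1+m_2y^2\;,\qquad \mu(y)=\mu y\;,\qquad
\kappa(y)=\kappa_1+\kappa_2y^2\;,
\]
where $\kappa_k=m_k|1-\omega_k\tau|^2/(1-|\tau|^2)>0$. Along the family,
$L+R$ is the quartic polynomial
\[
g(y)=\varpi M(y)\kappa(y)+\ell\mu^2y^2+2\mu y\,\kappa(y)\;,
\]
whose even part is $L$ and whose odd part is $R$. Equation (\ref{prod})
now says that $g(y)g(-y)=I(q-y^2\bar q)$. Furthermore,
\[
\frac{g(y)}{y\,\kappa(y)}=2\mu+\varpi\Big(\frac{m_1}{y}+m_2y\Big)
+\ell\mu^2\Big(\frac{\kappa_1}{y}+\kappa_2y\Big)^{-1}
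\]
has real part at least $2\mu$ when $\re y\ge0$ and $y\kappa(y)\neq0$. At
the zeros of $y\kappa(y)$, $g$ clearly does not vanish. So all roots of
$g$ have negative real part.

It follows that $I(q+u^2\bar q)=|g(\ii u)|^2>0$ for real $u$. By (B1) the
segment from $q$ to $\bar q$ cannot leave $\cB$, and the pair is
admissible. It also follows that $f=g$. For every chord we therefore have
\begin{equation}\label{attain}
f_0+f_2+f_4=L\;,\qquad f_1+f_3=R\;,\qquad S_0=\pi(L+R)\;.
\end{equation}

The pairs (\ref{split}) have a simple characterisation. For any admissible
pair, put $\omega_1=q_0/|q_0|$ and $\omega_2=-\bar q_0/|\bar q_0|$. These
are distinct because $M>|Q_0|$. We call the pair {\em balanced} if
\begin{equation}\label{bal}
\omega_1^*\,s_a(q)=\omega_2^*\,s_a(\bar q)\;,\qquad a=1,2,3\;.
\end{equation}
The pairs (\ref{split}) are balanced. Conversely, given a balanced pair,
take $t_a$ to be the common value in (\ref{bal}). Since a BPS charge is
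determined by $\xi_0$ and $s$, the pair is the splitting (\ref{split}) of
the black hole with parameters $(M,Q_0,t_a)$.

\subsection{The stationary configurations}

The variations which preserve $Q$ are $\delta q=\delta\bar q=\epsilon$.
They change the mass by
$\delta M=\re[(\omega_1-\omega_2)^*\epsilon_0]$. By (\ref{intro}), they
change $\ln S_0$ by
\begin{equation}\label{h}
h(\epsilon)=\frac1{2\pi}\int_{-\infty}^\infty du\;
\frac{\partial_\epsilon I}{I}(q+u^2\bar q)\;.
\end{equation}
The linear form $h$ is never zero. Indeed, if $-y_k$ are the roots of $f$,
then $I(xq+u^2\bar q)=f_4^2\prod_k(u^2+xy_k^2)$, and
$h(q)=\frac12\sum_ky_k>0$. We now show that

\medskip
{\em an admissible pair is balanced if and only if $h$ is proportional to
$\delta M$.}
\medskip

Suppose first that the pair is balanced, and that $\epsilon_0=0$. By (C1),
we may vary each black hole in the family of section {\bf 3.2} by $dM=0$
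and $dQ=\epsilon$. Along the family, $U_a-V_a$ is linear in $y^2$ and
$\mu(y)$ is proportional to $y$. So (\ref{dL}) and (\ref{dR}) give
$d(L\pm R)=k(\pm y)$, where $k$ is a polynomial of degree at most two.
Equation (\ref{prod}) then gives the polynomial identity
\[
\partial_\epsilon I(q-y^2\bar q)=k(y)f(-y)+k(-y)f(y)\;.
\]
Putting $y=\ii u$, we obtain
\[
h(\epsilon)=\frac1\pi\int_{-\infty}^\infty du\;
\frac{k(\ii u)}{f(\ii u)}=0\;,
\]
because $k/f$ is $O(y^{-2})$ at infinity and has no pole with
$\re y\ge0$. Thus $h$, like $\delta M$, depends only on the two real
components of $\epsilon_0$. When the chord is rotated, $q_0$ moves along
the ellipse $|q_0|+|q_0-Q_0|=M$, while $Q$, $M$ and $S_0$ remain constant.
The two forms therefore have the same kernel, and are proportional.

For the converse, we write (\ref{bal}) in a covariant way and continue it
analytically. Let $\Omega_o$, in the Lie algebra of $G$, be the generator
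of the rotations $P(z)\to e^{-3\ii\phi/2}P(e^{\ii\phi}z)$. They act as
$\xi_0\to e^{3\ii\phi/2}\xi_0$ and $s_a\to e^{\ii\phi}s_a$. Let $\Omega$
and $\bar\Omega$ be the conjugates of $\Omega_o$ which generate rotations
about the attractor points of $q$ and $\bar q$. In the $a^{th}$ factor of
the algebra, $\Omega$ has the components
\[
\frac{1+|s_a|^2}{1-|s_a|^2}\quad\mbox{along }\Omega_o\;,\qquad
w_a=\frac{2s_a}{1-|s_a|^2}\quad\mbox{transverse to it}\;,
\]
where $s=s(q)$, and $[\Omega_o,\,\cdot\;]$ multiplies $w_a$ by $\ii$.
Define $\bar w_a$ similarly from $\bar\Omega$.

Let $\nu$ be the moment map of $h$ for the symplectic action of $G$. It is
an element of the Lie algebra, quadratic in $h$ and covariant under $G$.
When $h(\epsilon)=c\,\re\epsilon_0$, it is a non zero multiple of
$\Omega_o$, and we normalise it so that $\nu=c^2\Omega_o$ in this case.
Consider the covariant equation
\begin{equation}\label{cov}
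2\,h(\nu q)\;(\Omega-\bar\Omega)=3\,h(q)\;[\nu,\Omega+\bar\Omega]\;.
\end{equation}

Suppose that $h$ is proportional to $\delta M$. By a rotation we can make
$\omega_1-\omega_2$ real. Then $\omega_2=-\omega_1^*$, and
$h(\epsilon)=c\,\re\epsilon_0$ with $c\neq0$. Since
$h(\nu q)=-\frac32c^3\,\im q_0$ and $h(q)=c\,\re q_0$, the transverse part
of (\ref{cov}) becomes
\[
q_0^*\,w_a+q_0\,\bar w_a=0\;.
\]
This is equivalent to (\ref{bal}). It implies $|s_a(q)|=|s_a(\bar q)|$,
and hence the remaining part of (\ref{cov}). So, whenever $h$ is
proportional to $\delta M$, equation (\ref{cov}) holds if and only if the
pair is balanced. It is therefore enough to show that (\ref{cov}) holds on
all of $\cA$.

By what we have shown, it holds for balanced pairs, and hence for their
images under $G$. These images fill a neighbourhood of
$q=\bar q=(1,0,0,0)$. To see this, act on that pair with the boosts which
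take $s=0$ to a small $s=v\in\mathbb C^3$. The difference of the two sides
of (\ref{bal}) is then $2v_a$ to first order. By the implicit function
theorem, every nearby pair can be boosted to a balanced one.

Both sides of (\ref{cov}) are real analytic on $\cA$. Also, $\cA$ is
connected: by (B3), $D_\rho$ deforms it into the set of pairs with
$q_a=\bar q_a=0$, $q_0\neq 0$ and $\bar q_0/q_0\notin(-\infty,0]$, which
is connected. Hence (\ref{cov}) holds on all of $\cA$, and the converse is
proved.

\subsection{The global maximum}

Every stationary configuration is thus a splitting of a black hole. This
does not yet show that it is a maximum. The cone $\cB$ is not convex, even
at fixed $\xi_0$, and $S_0$ need not vanish on the boundary of $\cA$. We
must therefore study the boundary.

Define $S_0$ on the closure of $\cA$ by (\ref{mean}). By Fatou's lemma it
is upper semicontinuous there. Take a boundary pair with $S_0>0$ and
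$M>|Q_0|$. On its segment, $\xi_0$ does not vanish, and $I$ has a zero but
does not vanish identically. By (\ref{slope}), $1/\varpi$ is a rational
function of $\sin^2\theta$ on the segment, and is unbounded near that
zero. So it has a pole there, and $\langle1/\varpi\rangle=\infty$.

Now apply $D_\rho$ to both stacks. By (B3) the pair remains in the closure
of $\cA$, and by (B2) the integrand of (\ref{mean}) does not decrease.
Fatou's lemma then gives
\begin{equation}\label{infinite}
\liminf_{\rho\to1^-}\;
\frac{\ln S_0(D_\rho q,D_\rho\bar q)-\ln S_0(q,\bar q)}{1-\rho}
\;\geq\;\Big\langle\frac2\varpi-2\Big\rangle=\infty\;.
\end{equation}
The entropy thus rises with infinite slope away from the boundary. This
move preserves $M$, but changes $Q$ at order $1-\rho$. We therefore impose
the conservation laws through a penalty.

Fix an admissible pair $p$, with mass $M$ and charge $Q$. For
$k=1,2,\dots$, let $p_k$ maximise
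\[
\mathcal F_k(p')=S_0(p')-k\,\big(|M(p')-M|^2+|Q(p')-Q|^2\big)
\]
among the pairs $p'$ in the closure of $\cA$ with $M(p')\le2M$. This set
is compact by (B1), so $p_k$ exists and $S_0$ is bounded. From
$\mathcal F_k(p_k)\geq S_0(p)$ we get
\[
S_0(p_k)\ge S_0(p)>0\;,\qquad M(p_k)\to M\;,\qquad Q(p_k)\to Q\;.
\]
For large $k$, then, $|Q_0(p_k)|<M(p_k)<2M$. The pair $p_k$ cannot be on
the boundary of $\cA$, since by (\ref{infinite}) the map $D_\rho$ would
increase $\mathcal F_k$. So it is an interior maximum. Varying it at fixed
charge shows that $h$ is proportional to $\delta M$. By section {\bf 3.3}
and (\ref{attain}), $p_k$ is a splitting of a black hole with
$\pi(L_k+R_k)=S_0(p_k)\geq S_0(p)$.

We next let $k\to\infty$. The polynomial $f$ of the pair $p$ has positive
coefficients and obeys $f(1)f(-1)=I(Q)$. Hence
\begin{equation}\label{gap}
f(1)>\sqrt{|I(Q)|}\;.
\end{equation}
Since $L_k+R_k\geq f(1)$, the quantity
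\[
4L_kR_k=(L_k+R_k)^2-\frac{I(Q(p_k))^2}{(L_k+R_k)^2}
\]
stays away from zero. By (C2), the parameters $t$ of these black holes
have a limit point in $\DD^4$. It describes a black hole of mass $M$ and
charge $Q$, which is unique by (C3). We have shown that this black hole
exists for every admissible pair $p$, and that
\begin{equation}\label{bound}
S_0(p)\le\pi(L+R)\;.
\end{equation}
The pairs (\ref{split}) attain the bound. Any pair which attains it is
stationary, and so is one of them.

Finally we include rotation. For fixed $q$, $\bar q$ and $J$, the reversed
triangle inequality for the Lorentzian vectors $(f_1,2j_1)$ and
$(f_3,2j_3)$ gives
\[
S\le\pi\Big(f_++\sqrt{f_-^2-4J^2}\Big)\;,\qquad
f_\pm=\frac12\Big(f(1)\pm\frac{I(Q)}{f(1)}\Big)\;,
\]
where $f_+=f_0+f_2+f_4$ and $f_-=f_1+f_3$. Equality holds exactly when
$j_1/f_1=j_3/f_3$. This is the counterpart of the equality of the angular
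momentum parameters in \cite{bk}.

In the range (\ref{gap}), both $f_+$ and $f_-$ increase strictly with
$f(1)$. So (\ref{bound}) and (\ref{prod}) give $f_+\le L$ and
$2|J|\le f_-\le R$. The rotating black hole therefore exists, and
$S\le S_{sg}$. Conversely, if $2|J|\le R$, then the pairs (\ref{split})
with $j_n=Jf_n/R$ have $S=S_{sg}$, and no other configuration does. This
proves the result stated in section {\bf 3.1}.

\section{The factor of four}

We now apply the same mean to the black holes of \cite{bk}. In this
section we use the notation of that paper. There are $K$ charges $Q_i$,
$i=1,\dots,K$, in $n+3$ dimensions, $b$ is a constant, and
$\lambda=\frac{n+1}{n}-\frac K2$, which we take to be positive. The mass
and the non rotating entropy are
\begin{align*}
M&=b\,\Big(2\lambda\mu+\sum_i\sqrt{Q_i^2+\mu^2}\Big)\;,\\
S_{0\,sg}&=\frac{4\pi b}{n}\,(2\mu)^\lambda
\prod_i\Big(\sqrt{Q_i^2+\mu^2}+\mu\Big)^{1/2}\;.
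\end{align*}
Near extremality, a gas of energy $E$ on a stack with charges $Q_i$ has
the entropy $\frac{4\pi b}{n}(E/\lambda b)^\lambda\prod_i\sqrt{Q_i}$.

Put a single gas on the mixtures in (\ref{mean}), and take the geometric
mean of its entropy. Because
\begin{equation}\label{cap}
\exp\big\langle\ln(q\cos^2\theta+\bar q\sin^2\theta)\big\rangle
=\tfrac14\big(\sqrt q+\sqrt{\bar q}\big)^2
\end{equation}
for positive numbers $q$ and $\bar q$, we get
\begin{equation}\label{gas}
S_0=\frac{4\pi b}{n}\Big(\frac{E}{\lambda b}\Big)^\lambda
\prod_i\big(\sqrt{q_i}+\sqrt{\bar q_i}\big)\;,\qquad
M=b\sum_i(q_i+\bar q_i)+E\;.
\end{equation}
Here $\ln S_0$ is strictly concave and the constraints are linear. The
stationary point, $4q_i\bar q_i=\mu^2$ and $E=2\lambda b\mu$, is therefore
the unique maximum, and there $S_0=S_{0\,sg}$. With rotation, the
equations of \cite{bk} for the single gas and for the black hole both give
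the entropy as the largest root of
\[
S^n\prod_j\big(1+4\pi^2J_j^2/S^2\big)=S_0^n\;.
\]
This root increases with $S_0$, so the same configuration is the global
maximum, and $X=1$.

In terms of $q_i'=4q_i$ and $\bar q_i'=4\bar q_i$, the product in
(\ref{gas}) is $2^{-K}\prod_i(\sqrt{q_i'}+\sqrt{\bar q_i'})$, and the mass
of the branes is $\frac b4\sum_i(q_i'+\bar q_i')$. This is the average
over $2^K$ stacks, with tensions divided by four, which was used in
\cite{kr,bk}. By (\ref{cap}), that average is the geometric mean over the
mixtures $q'\cos^2\theta+\bar q'\sin^2\theta$. When there are no
antibranes, these mixtures contain $q'/4$ branes in the mean, and not
$q'$. The reduction of the tensions compensates for this. The factor is
$\exp\langle-\ln\cos^2\theta\rangle=4$, which is why it depends on neither
$n$ nor $K$. It is absent when the mixtures are normalised as in
(\ref{intro}).

\section{Conclusion}

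We have described the general rotating dyonic black hole of STU
supergravity by two BPS stacks with additive masses and charges. Their
entropy is obtained by factorising $I(q-y^2\bar q)$. We proved that its
global maximum is the supergravity entropy, and found all the maxima. No
adjustment of tensions or energies was needed. The D0--D6 black hole, for
which all four $t_i$ are equal, is included, and has no binding energy
when it is split as in (\ref{split}).

The result gives variational formulas for two quantities which are hard to
express directly in terms of the charges. The function $F$ of \cite{cc} is
the maximum of $\frac14(f_1+f_3)^2$ over the admissible pairs with the
given mass and charge. Similarly, a static non extremal black hole of
charge $Q$ exists exactly when its mass exceeds the infimum of
$|q_0|+|\bar q_0|$ over the admissible pairs with $q-\bar q=Q$. This
follows because, by (C1) and the proof of (C3), the allowed masses form an
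open half line.

Two questions remain open. The black holes of $\mathcal N=8$ supergravity
generated from the STU solution by duality inherit the splitting
(\ref{split}) and the entropy formula, with $I$ replaced by the $E_{7(7)}$
invariant. However, we have proved that the entropy is a maximum only
among pairs in the STU sector, and not among all pairs of vectors in the
{\bf 56}. Secondly, the mean in (\ref{intro}) is an input of the model. It
would be valuable to derive it from the dynamics of the strings which
connect the branes to the antibranes.

\appendix
\section{The supergravity formulas}

\subsection*{Relation to the parameters of Chow and Comp\`ere}

The solution of \cite{cc} has parameters $\mathsf m$, $\mathsf n$,
$\mathsf a$, $\delta_I$ and $\gamma_I$. Its mass, NUT charge and charges
are
\[
M=\mathsf m\mu_1+\mathsf n\mu_2\;,\quad
\mathsf N=\mathsf m\nu_1+\mathsf n\nu_2\;,\quad
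\mathsf Q_I+\ii\mathsf P^I
=2\,\frac{\partial(M-\ii\mathsf N)}{\partial\delta_I}\;.
\]
Let $\chi(\delta)=\prod_I\cosh\delta_I-\prod_I\sinh\delta_I$. Equations
(43) and (44) of the first paper in \cite{cc} can be written as
\begin{align*}
\mu_1&=\tfrac18\sum_{I,I'}\cosh2\delta_I\cosh2\gamma_{I'}
-\tfrac14\sum_I\cosh2\delta_I\cosh2\gamma_I\;,\\
\mu_2&=\tfrac12\sum_I\sinh2\delta_I\;\partial_I\chi(\gamma)\;,\qquad
\nu_1=-\tfrac12\sum_I\sinh2\gamma_I\;\partial_I\chi(\delta)\;,\\
\nu_2&=2\chi(\delta)\chi(\gamma)-\tfrac12\chi(\delta+\gamma)
-\tfrac12\chi(\delta-\gamma)\;.
\end{align*}
Asymptotically flat black holes have $\mathsf N=0$ and
$\mathsf a^2\le\mathsf m^2+\mathsf n^2$. Equations (14), (38) and (39) of
the same paper then read
$J=(\mathsf m\nu_2-\mathsf n\nu_1)\,\mathsf a$ and
\[
F=(\mathsf m^2+\mathsf n^2)(\mathsf m\nu_2-\mathsf n\nu_1)^2\;,\qquad
S_{sg}=2\pi\big(\sqrt{\Delta+F}+\sqrt{F-J^2}\big)\;.
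\]

Put $\alpha=\frac12H\delta$, $\beta=\frac12H\gamma$, and
\[
p_i=\cosh\alpha_i\cosh\beta_i+\ii\sinh\alpha_i\sinh\beta_i\;,\qquad
p_i'=\partial p_i/\partial\alpha_i\;.
\]
Then $|p_i|^2-|p_i'|^2=1$. Expanding in exponentials,
\[
\prod_ip_i=\frac1{64}\sum_{\epsilon,\eta\in\{\pm1\}^4}
e^{\ii\pi\epsilon\cdot\eta/4}\;e^{\epsilon\cdot\alpha+\eta\cdot\beta}\;,
\]
and $\prod_ip_i'$ is the same sum with an extra factor
$\prod_i\epsilon_i$. If $\epsilon$ has an even number of minus signs, then
$\epsilon\cdot\alpha=\pm2\delta_I$ for some $I$. If the number is odd,
then $\epsilon\cdot\alpha=\epsilon'\cdot\delta$, where
$\epsilon'=\frac12H\epsilon$ is again an odd sign vector. The same holds
for $\eta\cdot\beta$. Using
$\sum_{\epsilon'\,odd}e^{\epsilon'\cdot\delta}=8\chi(\delta)$, the terms
with even and with odd $\epsilon$ give
\[
\prod_ip_i+\prod_ip_i'=\mu_1+\ii\mu_2\;,\qquad
\prod_ip_i-\prod_ip_i'=\nu_2-\ii\nu_1\;.
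\]
Define $A=(\mathsf m-\ii\mathsf n)\prod_ip_i$ and $t_i=p_i'/p_i$. Each
$t_i$ covers $\DD$ once as $(\alpha_i,\beta_i)$ covers the plane. We find
\[
M-\ii\mathsf N=A+A^*T^*\;,\qquad
Q_i=\frac{\partial(M-\ii\mathsf N)}{\partial\alpha_i}=U_i+V_i\;,\qquad
\mu^2=\mathsf m^2+\mathsf n^2\;.
\]
Setting $\mathsf N=0$ gives the value of $A$ used in section {\bf 2.2}.
Also, $\kappa=\re(A-C)=\mathsf m\nu_2-\mathsf n\nu_1$. Hence
$J=\kappa\mathsf a$ and $4F=R^2$, and (\ref{Ssg}) follows from
(\ref{prod}).

\subsection*{Proof of equations (\ref{prod}) -- (\ref{dR})}

By continuity we may assume that all $t_i\neq0$. Let $u$, $w$ and $v$ be
$|A|^2$ times the first, second and third elementary symmetric functions
of the $r_i$, so that $u=\sum_i|U_i|^2$ and $v=\sum_i|V_i|^2$. Let
$x=\re(A^*C)$. From (\ref{MQ}) and (\ref{LR}),
\begin{gather*}
M^2=|A|^2+|C|^2+2x\;,\qquad M\kappa=|A|^2-|C|^2\;,\\
\mu^2=|A|^2+|C|^2-u+w-v\;,\qquad L=2\,(|A|^2-|C|^2)-u+v\;.
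\end{gather*}
Since $U_i^*V_i=A^*C$ and $t_i^*Q_i=C+Ar_i$, we have
\begin{align*}
\textstyle\sum_i|Q_i|^2&=u+v+8x\;,\\
\textstyle\sum_i|Q_i|^4&=u^2+v^2-2w(|A|^2+|C|^2)+8|AC|^2+4x(u+v)+16x^2\;,\\
\textstyle\prod_iQ_i&=A^*C^3+uC^2+wAC+vA^2+A^3C^*\;.
\end{align*}
Substitute these in (\ref{I}), and use $A-C^*=A^*-C=\kappa$,
$2\,\re A=M+\kappa$ and $2\,\re C=M-\kappa$. The result is
\[
I(Q)=(u-v)^2-4\kappa(M-\kappa)\,u+4\kappa(M+\kappa)\,v
+4\kappa^2(2x-w)\;,
\]
which equals $L^2-4\kappa^2\mu^2$. This is (\ref{prod}).

Next, differentiate the above expression for $L$. The right hand side of
(\ref{dL}) differs from $dL$ by
\[
2\,\re\Big[A^*C\Big(2\,d\ln\frac{C}{A^*}
-\sum_id\ln\frac{V_i}{U_i^*}\Big)\Big]\;.
\]
This vanishes, because $\prod_i(V_i/U_i^*)=T^{*2}=(C/A^*)^2$.

Finally, differentiating (\ref{useful}) gives
\[
\re\frac{dM-t_i^*dQ_i}{1-r_i}
=\re\big(dA+C\,d\ln t_i^*\big)+\frac\kappa2\,d\ln(1-r_i)\;.
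\]
Sum over $i$, using $\sum_id\ln t_i^*=d\ln(C/A^*)$ and $C^*=A-\kappa$. The
sum is $2\,dM+d\kappa+\kappa\,d\ln\mu$. The right hand side of (\ref{dR})
is therefore $2\mu\,(d\kappa+\kappa\,d\ln\mu)=dR$.

\end{document}
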